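\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sarea}{sarea}
\DeclareMathOperator{\Div}{div}
\newcommand{\HH}{\mathbb H}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Geodesic cones, coexact eigenvalues,\\ and stable commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudd has used weak KAM theory to bound the coexact spectral gap of a closed hyperbolic manifold from below in terms of the ratio of length to stable commutator length. We give a short elementary proof of a stronger inequality, by filling the flow lines of an eigenform with geodesic cones and averaging over the manifold. We also improve the explicit constants in dimension three.
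\end{abstract}

For a closed hyperbolic manifold $M$, the first eigenvalue $\lambda^*$ of the Hodge Laplacian on coexact 1-forms is tied to the difficulty of filling loops by surfaces. In dimension three, lower bounds for $\lambda^*$ bear on torsion growth in homology and on Seiberg--Witten theory. We refer to \cite{BSV,LS,LL,Rudd23,BC,Zung,Rudd26} for these connections.

This paper gives a new proof of the main theorem of \cite{Rudd26}, which compares $\lambda^*$ with the stable isoperimetric constant
$$\rho(M)=\inf_\gamma\frac{\ell(\gamma)}{\scl(\gamma)}.$$
Here $\gamma$ ranges over the nontrivial rationally nullhomologous closed geodesics, $\ell$ is length, and $\scl$ is stable commutator length.

The proof has two steps. Coning in the universal cover bounds the integral of a 1-form $\omega$ over any loop $\alpha$, geodesic or not, by $(\ell(\alpha)+4\pi\scl(\alpha))\norm{d\omega}_\infty$. When $\omega$ is coclosed, the flow of the dual vector field preserves volume, and averaging the bound over its flow lines yields the following.

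\begin{thm}[cf. Theorem \ref{thm:pre-main}]\label{thm:intro}
Let $M$ be a closed oriented hyperbolic $n$-manifold with $b_1(M)=0$. Suppose that a coexact $\lambda^*$-eigenform $\omega$ satisfies $\norm{d\omega}_\infty\leq C\norm{d\omega}_2$. Then
$$\frac{1}{\sqrt{\lambda^*}}\leq C\sqrt{\vol(M)}\left(1+\frac{4\pi}{\rho(M)}\right).$$
\end{thm}

Separating the cases $\rho(M)\leq4\pi$ and $\rho(M)>4\pi$ gives Rudd's theorem, with the same constants.

\begin{thm}[Rudd \cite{Rudd26}; cf. Theorem \ref{thm:main}]\label{thm:intro-rudd}
Suppose that the closed oriented hyperbolic $n$-manifold $M$ has $b_1(M)=0$, $\inj(M)>r$, and $\lambda^*<1$, and let $C_r$ be the mean value constant of Proposition \ref{prop:MV}. Then
$$\frac{\rho(M)}{8\pi C_r\sqrt{\vol(M)}}\leq\sqrt{\lambda^*}\qquad\text{or}\qquad\frac{1}{8C_r^2\vol(M)}\leq\sqrt{\lambda^*}.$$
\end{thm}

In fact the second alternative improves to $1/(2C_r\sqrt{\vol(M)})\leq\sqrt{\lambda^*}$, so both alternatives have the same dependence on volume. In dimension three, a separate short computation of $C_r$ gives the next bound, which sharpens the alternatives $\rho(M)/(9\pi\sqrt{\vol(M)})$ and $1/(9\vol(M))$ of \cite{Rudd26}.

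\begin{thm}\label{thm:intro3}
A closed oriented hyperbolic $3$-manifold with $b_1(M)=0$, $\inj(M)>1$, and $\lambda^*<1$ satisfies
$$\frac{\min\{\rho(M),4\pi\}}{5\pi\sqrt{\vol(M)}}\leq\sqrt{\lambda^*}.$$
\end{thm}

Estimates of this kind, with higher powers of the volume, were first obtained by Lipnowski and Stern \cite{LS} and by Rudd \cite{Rudd23}. The proof of Theorem \ref{thm:intro-rudd} in \cite{Rudd26}, the only earlier one we know of, finds closed geodesics along which the eigenform has large average. It takes a calibrated orbit in the Aubry set of a magnetic flow, shows that this orbit is a quasigeodesic, compares it with the geodesic it shadows, and then applies the Anosov closing lemma and Bavard duality. None of these steps is needed here. The point is that the loops need not be close to geodesics: allowing arbitrary loops costs only the summand $1$ in Theorem \ref{thm:intro}. We use Stokes' theorem, Liouville's theorem on divergence free flows, and polar coordinates in $\HH^n$. Our argument does not address the dynamical results of \cite{Rudd26}.

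Both steps have precedents. Averaging over the flow lines of an eigenform is the idea of Boulanger and Courtois \cite{BC}, who trace it to Arnold, Schwartzman, and Sullivan. Lemma \ref{lem:flow} is their argument in the case $b_1(M)=0$, where their probabilistic construction of nullhomologous curves can be skipped. Filling a product of commutators by geodesic triangles is the straightening argument of Gromov and Thurston. It also underlies the de Rham quasimorphisms of Barge and Ghys \cite{BG} and the easy half of Bavard duality; see \cite{Calegari}. The bound for the area of a cone by the length of its base is the classical linear isoperimetric inequality in $\HH^n$, and an infinitesimal version appears in \cite[Section 3]{LS}. Our contribution is to combine these two area bounds in a single cone and apply it directly to the flow lines.

\section{Eigenforms and volume preserving flows}

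\subsection{Norms and eigenforms}

Manifolds are connected, forms are smooth, and paths are piecewise smooth. For a form $\omega$ on a closed oriented Riemannian manifold $M$, write $|\omega|$ for the pointwise norm and $\norm{\omega}_p$ for the $L^p$ norm of $|\omega|$.

A coexact 1-form is coclosed, that is, $d^*\omega=0$. If it is also an eigenform of $\Delta=dd^*+d^*d$ with eigenvalue $\mu^2$, where $\mu>0$, then
\begin{equation}\label{eq:eigen}
\norm{d\omega}_2^2=\langle\Delta\omega,\omega\rangle=\mu^2\norm{\omega}_2^2
\qquad\text{and}\qquad
\Delta d\omega=\mu^2d\omega.
\end{equation}

The following standard elliptic estimate serves only to define the constant in the statement of Theorem \ref{thm:intro-rudd}. We prove an explicit three dimensional version in Section \ref{sec:explicit}.

\begin{prop}[{\cite[Proposition 2.2]{LS}}]\label{prop:MV}
For each $n$ and $r>0$ there is a constant $C_r$ with the following property. On a closed hyperbolic $n$-manifold with $\inj(M)>r$, every eigenform $\eta$ of $\Delta$, of any degree and with eigenvalue at most $1$, satisfies $\norm{\eta}_\infty\leq C_r\norm{\eta}_2$.
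\end{prop}

\subsection{Periods and flow lines}

A coclosed form whose integrals over loops are small must itself be small.

\begin{lem}\label{lem:flow}
Let $\omega$ be a coclosed 1-form on a closed oriented Riemannian manifold $M$, and let $K\geq0$. If $\int_\alpha\omega\leq K\ell(\alpha)$ for every loop $\alpha$, then
$$\norm{\omega}_2\leq K\sqrt{\vol(M)}.$$
\end{lem}

\begin{proof}
Let $X$ be the vector field dual to $\omega$, so that $\omega(X)=|\omega|^2$ and $|X|=|\omega|$. Since $\Div X=-d^*\omega=0$, its flow $\phi_t$ preserves volume. Put $f=|\omega|^2-K|\omega|$.

Given $x\in M$ and $T>0$, let $\sigma$ be the path $t\mapsto\phi_t(x)$, $0\leq t\leq T$, and close it up by a path $\tau$ of length at most $\diam(M)$. The hypothesis, applied to the loop $\sigma\tau$, gives
$$\int_0^Tf(\phi_t(x))\,dt=\int_\sigma\omega-K\ell(\sigma)\leq K\ell(\tau)-\int_\tau\omega\leq B,$$
where $B=(K+\norm{\omega}_\infty)\diam(M)$ is independent of $x$ and $T$. Integrating over $x$ and using the invariance of volume, we get $T\int_Mf\leq B\vol(M)$. As $T$ is arbitrary, $\int_Mf\leq0$. By Cauchy--Schwarz,
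\[\norm{\omega}_2^2\leq K\norm{\omega}_1\leq K\sqrt{\vol(M)}\,\norm{\omega}_2.\qedhere\]
\end{proof}

\subsection{Stable commutator length}

If a loop $\alpha$ is rationally nullhomologous, some power of it lies in the commutator subgroup of $\pi_1M$, and its stable commutator length is
$$\scl(\alpha)=\inf\left\{\frac gk~:~k\geq1,\ \alpha^k\text{ is a product of $g$ commutators in }\pi_1M\right\}.$$
This is the usual definition. It agrees with the one by Euler characteristics of surfaces used in \cite{Rudd26}; see \cite[Proposition 2.10]{Calegari}.

Now let $M$ be closed and hyperbolic. Our theorems are vacuous if $\rho(M)=0$, so we assume $\rho(M)>0$. Every rationally nullhomologous loop then satisfies
\begin{equation}\label{eq:rho}
\scl(\alpha)\leq\frac{\ell(\alpha)}{\rho(M)}.
\end{equation}
Indeed, either $\alpha$ is nullhomotopic and $\scl(\alpha)=0$, or $\alpha$ is freely homotopic to a closed geodesic, which has the same $\scl$ and no greater length.

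\section{Hyperbolic geometry and geodesic cones}

Fix a point $o\in\HH^n$. The \emph{cone} over a path $c$ in $\HH^n$ is the piecewise smooth map
$$\Phi(s,t)=\exp_o\bigl(s\exp_o^{-1}c(t)\bigr),\qquad 0\leq s\leq1.$$
Its area is counted with multiplicity. When $c$ is closed, the cone is a singular disk with boundary $c$.

\begin{lem}\label{lem:cone}
The cone over a path $c$ has area at most $\ell(c)$. The cone over a geodesic segment has area at most $\pi$.
\end{lem}

\begin{proof}
In polar coordinates $(R,\theta)\in(0,\infty)\times S^{n-1}$ about $o$, the metric is $dR^2+\sinh^2(R)\,d\theta^2$. Times at which $c(t)=o$ contribute no area, since $\partial_s\Phi=0$ there. At all other times write $c(t)=(R(t),\theta(t))$. The area of the cone is
$$\int\bigl(\cosh R(t)-1\bigr)\,|\dot\theta(t)|\,dt\leq\int\sinh R(t)\,|\dot\theta(t)|\,dt\leq\ell(c).$$
The cone over a geodesic segment is a geodesic triangle, possibly degenerate, so its area is at most $\pi$.
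\end{proof}

\begin{lem}\label{lem:period}
Let $\omega$ be a 1-form on a closed hyperbolic manifold $M$, and let $\alpha$ be a rationally nullhomologous loop. Then
$$\int_\alpha\omega\leq\bigl(\ell(\alpha)+4\pi\scl(\alpha)\bigr)\norm{d\omega}_\infty.$$
\end{lem}

\begin{proof}
Let $x$ be the basepoint of $\alpha$, and suppose $\alpha^k=[a_1,b_1]\cdots[a_g,b_g]$ in $\pi_1(M,x)$. Represent each $a_i$ and $b_i$ by a geodesic segment from $x$ to $x$, and let $\beta$ be the concatenation
$$a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}.$$
Each segment is traversed once in each direction, so $\int_\beta\omega=0$.

The loop $\alpha^k\beta^{-1}$ is nullhomotopic, so it lifts to a closed path in $\HH^n$. The lift consists of one path of length $k\ell(\alpha)$ and $4g$ geodesic segments. By Lemma \ref{lem:cone}, the cone over it has area at most $k\ell(\alpha)+4\pi g$. Let $D$ be the projection of this cone to $M$. Stokes' theorem gives
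$$k\int_\alpha\omega=\int_{\alpha^k\beta^{-1}}\omega=\int_Dd\omega\leq\bigl(k\ell(\alpha)+4\pi g\bigr)\norm{d\omega}_\infty.$$
Divide by $k$ and take the infimum of $g/k$.
\end{proof}

Lemmas \ref{lem:flow} and \ref{lem:period} combine into an inequality for all coclosed forms.

\begin{thm}[cf. Theorem \ref{thm:intro}]\label{thm:pre-main}
Let $M$ be a closed oriented hyperbolic $n$-manifold with $b_1(M)=0$. Every coclosed 1-form $\omega$ satisfies
$$\norm{\omega}_2\leq\sqrt{\vol(M)}\left(1+\frac{4\pi}{\rho(M)}\right)\norm{d\omega}_\infty.$$
In particular, if $\omega$ is a coexact eigenform with eigenvalue $\mu^2$ and $\norm{d\omega}_\infty\leq C\norm{d\omega}_2$, then
\begin{equation}\label{eq:main}
\frac1\mu\leq C\sqrt{\vol(M)}\left(1+\frac{4\pi}{\rho(M)}\right).
\end{equation}
\end{thm}

\begin{proof}
As $b_1(M)=0$, every loop is rationally nullhomologous. By Lemma \ref{lem:period} and \eqref{eq:rho}, the hypothesis of Lemma \ref{lem:flow} holds with $K=(1+4\pi/\rho(M))\norm{d\omega}_\infty$. This proves the first inequality. For the second, \eqref{eq:eigen} gives $\norm{d\omega}_\infty\leq C\mu\norm{\omega}_2$, and we divide by $\mu\norm{\omega}_2$.
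\end{proof}

It remains to ask which of the two summands in \eqref{eq:main} is larger.

\begin{thm}[cf. Theorem \ref{thm:intro-rudd}]\label{thm:main}
Suppose that the closed oriented hyperbolic $n$-manifold $M$ has $b_1(M)=0$, $\inj(M)>r$, and $\lambda^*=\mu^2<1$. If $\rho(M)\leq4\pi$, then
$$\frac{\rho(M)}{8\pi C_r\sqrt{\vol(M)}}\leq\mu.$$
If $\rho(M)>4\pi$, then
$$\frac{1}{8C_r^2\vol(M)}\leq\frac{1}{2C_r\sqrt{\vol(M)}}\leq\mu.$$
\end{thm}

\begin{proof}
Let $\omega$ be a coexact eigenform with eigenvalue $\mu^2$. By \eqref{eq:eigen}, $d\omega$ is a nonzero eigenform with eigenvalue less than $1$, so \eqref{eq:main} holds with $C=C_r$. The factor $1+4\pi/\rho(M)$ is at most $8\pi/\rho(M)$ in the first case and at most $2$ in the second. This gives both lower bounds for $\mu$. Finally,
$$\norm{d\omega}_2\leq\sqrt{\vol(M)}\,\norm{d\omega}_\infty\leq C_r\sqrt{\vol(M)}\,\norm{d\omega}_2$$
shows that $C_r\sqrt{\vol(M)}\geq1$, which gives the remaining inequality.
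\end{proof}

\begin{remark}
Let $\sarea(\alpha)$ be the infimum of $\operatorname{area}(S)/k$ over surfaces $S$ bounding $\alpha^k$. The degree one Cheeger constant $h_1(M)$ of \cite{BC} is the infimum of $\ell(\alpha)/\sarea(\alpha)$ over rationally nullhomologous loops. Gluing the paired sides of the disk $D$ in Lemma \ref{lem:period} produces a surface bounding $\alpha^k$, so $\sarea(\alpha)\leq\ell(\alpha)+4\pi\scl(\alpha)$. Hence
$$\frac{1}{h_1(M)}\leq1+\frac{4\pi}{\rho(M)}$$
for every closed hyperbolic $M$. If one is willing to quote the inequality $h_1(M)\leq C\sqrt{\vol(M)}\sqrt{\lambda^*}$ of \cite[Section 2]{BC}, reproved in \cite{Rudd26}, it follows that Theorem \ref{thm:intro} holds without the hypothesis $b_1(M)=0$.
\end{remark}

\section{The mean value constant in dimension 3}\label{sec:explicit}

This section is needed only for the numerical constant in Theorem \ref{thm:intro3}. As in \cite{Rudd26}, we start from the Bochner formula. We then use an ordinary differential inequality for spherical means in place of the weighted mean value theorem applied there.

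\begin{prop}\label{prop:explicit}
Let $0<r\leq\pi/\sqrt5$, and let $M$ be a closed hyperbolic $3$-manifold with $\inj(M)>r$. Every 1-form $\eta$ with $\Delta\eta=\lambda\eta$ and $\lambda\leq1$ satisfies $v(r)\norm{\eta}_\infty^2\leq\norm{\eta}_2^2$, where
$$v(r)=\frac{2\pi}{3}\left(\frac{\cosh(r)\sin(\sqrt5\,r)}{\sqrt5}-\sinh(r)\cos(\sqrt5\,r)\right).$$
\end{prop}

\begin{proof}
Put $u=|\eta|^2$. The Ricci curvature of $M$ is $-2$, so the Bochner formula reads
$$\Div\nabla u=2|\nabla\eta|^2-2(\lambda+2)u\geq-6u.$$
Fix $x\in M$, and for $0\leq t\leq r$ let $m(t)$ be the mean of $u$ over the sphere of radius $t$ about $x$. Averaging the inequality over this sphere gives $m''+2\coth(t)m'+6m\geq0$. Thus $y(t)=\sinh(t)m(t)$ satisfies
$$y''+5y\geq0,\qquad y(0)=0,\qquad y'(0)=u(x).$$
The function $S(t)=\sin(\sqrt5\,t)/\sqrt5$ is nonnegative on $[0,r]$, so variation of constants gives
$$y(t)=u(x)S(t)+\int_0^tS(t-s)\,(y''+5y)(s)\,ds\geq u(x)S(t).$$
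The ball of radius $r$ about $x$ is embedded, and therefore
\[\norm{\eta}_2^2\geq4\pi\int_0^r\sinh(t)\,y(t)\,dt\geq4\pi u(x)\int_0^r\sinh(t)\,S(t)\,dt=v(r)\,u(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Let $\omega$ be a coexact $\lambda^*$-eigenform. The Hodge star commutes with $\Delta$ and preserves pointwise norms, so we may apply Proposition \ref{prop:explicit} to $\eta=\star d\omega$ with $r=1$. Since $v(1)=2.65\ldots>(8/5)^2$, we obtain $\norm{d\omega}_\infty\leq\frac58\norm{d\omega}_2$. Now \eqref{eq:main} gives
\[\frac{1}{\sqrt{\lambda^*}}\leq\frac58\sqrt{\vol(M)}\left(1+\frac{4\pi}{\rho(M)}\right)\leq\frac{5\pi\sqrt{\vol(M)}}{\min\{\rho(M),4\pi\}}.\qedhere\]
\end{proof}

\end{document}
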